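\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title{Graphic matroid parity in $\tO(n^2+\sqrt{n}\,m)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of graphic matroid parity consists of $m$ pairs of edges on $n$ vertices, and we must select as many pairs as possible without creating a cycle. Gabow and Stallmann [ICALP'85] solved the problem in $\tO(nm)$ time. Terao [2026] recently improved this to $\tO(n^{3/2}\sqrt m+\sqrt n\,m)$, which equals the Micali--Vazirani bound for graph matching once $m\ge n^2$.

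We give a Las Vegas algorithm that runs in $\tO(\nu^2+\sqrt\nu\,m)$ time, where $\nu<n/2$ is the optimal value. This attains the Micali--Vazirani bound $\tO(\sqrt n\,m)$ for all $m\ge n^{3/2}$, and it takes $\tO(n^2)$ time for all smaller $m$. It is polynomially faster than Terao's algorithm whenever $n^{1+\Omega(1)}\le m\le n^{2-\Omega(1)}$, by a factor of $n^{1/4}$ at $m=n^{3/2}$. We also compute a $(1-\eps)$-approximate solution in $\tO(\nu^2+m/\eps)$ time, improving on $\tO((n^2+m)/\eps)$. Neither algorithm uses fast matrix multiplication.
\end{abstract}

\section{Introduction}

Matroid parity~\cite{Law76} contains both graph matching and matroid intersection. It is intractable in the oracle model~\cite{JK82,Lov80a}, but Lov\'asz~\cite{Lov80a,Lov80b} showed that it has a min--max theorem and a polynomial-time algorithm when the matroid is given by a matrix.

This paper concerns the graphic case. The input is a multigraph $G=(V,E)$ on $n$ vertices whose edges are grouped into $m$ disjoint pairs, called \emph{lines}. A \emph{matroid matching} is a set of lines whose edges form a forest. We seek one with the largest number of lines, and we denote this number by $\nu$. The problem is a subroutine for approximating maximum planar subgraphs~\cite{CFFK98} and for solving feedback vertex set~\cite{KP14}.

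The natural benchmark is $\tO(\sqrt n\,m)$ time.\footnote{$\tO$ hides factors polylogarithmic in the input size.} Micali and Vazirani~\cite{MV80} achieved it for graph matching, and Gabow and Xu~\cite{GX89} achieved it for graphic matroid intersection. Both problems are special cases of ours.

For graphic matroid parity itself, Gabow and Stallmann~\cite{GS86,GS85} showed how to perform one augmentation in $\tO(m)$ time, for a total of $\tO(nm)$. Cheung, Lau and Leung~\cite{CLL14} gave an algebraic $\tO(n^4)$-time algorithm. Terao~\cite{Ter26} recently combined the Gabow--Stallmann search with Assadi's sampling method~\cite{Ass25} and obtained $\tO(n^{3/2}\sqrt m+\sqrt n\,m)$ time. This meets the benchmark only when there are at least about $n^2$ lines.

\begin{center}
\emph{Can graphic matroid parity be solved in $\tO(\sqrt n\,m)$ time on sparser instances?}
\end{center}

We show that it can for all $m\ge n^{3/2}$.

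\begin{theorem}\label{thm:exact}
There is a randomized algorithm that always outputs a maximum graphic matroid matching and, with high probability, runs in $\tO(\nu^2+\sqrt\nu\,m)$ time. In particular, its running time is $\tO(n^2+\sqrt n\,m)$.
\end{theorem}

The algorithm does not need to know $\nu$. Since $\nu\le m$ and $\nu<n/2$, its bound is never worse than those of~\cite{GS85,Ter26}. Table~\ref{tab:bounds} compares them. A linear scan reduces $m$ below $n^3$ (Lemma~\ref{lem:preprocess}), so the running time is also $\tO(m+n^{3.5})$, which is never worse than that of~\cite{CLL14}.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$m$ & $n$ & $n^{1.25}$ & $n^{1.5}$ & $n^{1.75}$ & $n^2$\\ \hline
Gabow--Stallmann~\cite{GS85} & $n^2$ & $n^{2.25}$ & $n^{2.5}$ & $n^{2.75}$ & $n^3$\\
Terao~\cite{Ter26} & $n^2$ & $n^{2.125}$ & $n^{2.25}$ & $n^{2.375}$ & $n^{2.5}$\\
Theorem~\ref{thm:exact} & $n^2$ & $n^2$ & $n^2$ & $n^{2.25}$ & $n^{2.5}$
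\end{tabular}
\caption{Running times, up to polylogarithmic factors, when $\nu=\Theta(n)$.}
\label{tab:bounds}
\end{table}

As in~\cite{Ter26}, the exact algorithm starts from an approximate solution. The approximation algorithm there takes $\tO((n^2+m)/\eps)$ time. In ours, the quadratic term has no polynomial dependence on $\eps$.

\begin{theorem}\label{thm:approx}
For every $\eps\in(0,1)$, there is a randomized algorithm that, with high probability, finds a graphic matroid matching with at least $(1-\eps)\nu$ lines in $\tO(\nu^2+m/\eps)$ time.
\end{theorem}

We do not reach the benchmark at every density. For $m\ll n^{3/2}$, the $\nu^2$ term can dominate. When $\nu=\Theta(n)$ and $m$ is $\tO(n)$ or about $n^2$, our bound only ties with~\cite{Ter26}. We also do not obtain an almost-linear exact algorithm. Section~\ref{sec:conclusion} explains where the two terms come from.

\subsection{Additional related work}

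For linear matroid parity with $m$ lines and rank $n$, the algorithm of~\cite{CLL14} takes $O(mn^{\omega-1})$ time, where $\omega$ is the exponent of matrix multiplication. Hamada and Iwata~\cite{HI26} gave a deterministic $O(mn^2)$-time algorithm based on shortest augmenting paths.

The \emph{value} $\nu$ is half the rank of a random skew-symmetric matrix~\cite{Lov79}. For graphic inputs this matrix can be assembled in near-linear time (see, e.g.,~\cite{CKS26}), so the value can be computed in $\tO(m)+n^{\omega+o(1)}$ time. With the recent bound $\omega\le 9/4$~\cite{OAIb,Li26}, Theorem~\ref{thm:exact} is faster than this computation whenever $m\le n^{7/4-\Omega(1)}$.

For graph matching, OpenAI~\cite{OAIa} has announced an $m^{1+o(1)}$-time algorithm, and Li, Li and Zhang~\cite{LLZ26} gave an $n^{2+o(1)}$-time algorithm. We use neither result. However, our accounting resembles that of~\cite{LLZ26}: when $K$ augmentations remain, each is allowed about $n^2/K$ time.

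Sampling constraints by weight and doubling the weights of the violated ones goes back to Clarkson~\cite{Cla95}. Assadi~\cite{Ass25} developed the version for approximate matching, and Quanrud~\cite{Qua24} applied it to matroid intersection. Its adaptation to graphic matroid parity is due to Terao~\cite{Ter26}. So are the reuse of the current matching between rounds and the use of random labels on a spanning tree to test spans.

\section{Preliminaries}

\subparagraph*{Notation.}
Let $L$ be the set of lines. We regard a matroid matching $M$, or simply a \emph{matching}, as a subset of $L$. Thus $|M|$ counts lines, and $E(M)$ denotes the set of its $2|M|$ edges. We identify each edge with its incidence vector in $\F_2^V$. A set of edges is then a forest exactly when its vectors are linearly independent. All spans and dimensions are over $\F_2$.

We assume that $m\ge2$ and that $G$ has no loops or isolated vertices, so $n\le 4m$. Logarithms written $\log$ have base $2$. An event has \emph{high probability} if it fails with probability $O(n^{-c})$, where the constant $c$ can be prescribed.

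\subparagraph*{Preprocessing.}
We begin with two elementary steps.

\begin{lemma}\label{lem:preprocess}
In $\tO(m)$ time we can discard lines, without changing $\nu$, so that any $n'$ vertices span fewer than $(n')^3$ lines.
\end{lemma}

\begin{proof}
Order the two edges of every line arbitrarily, and group the lines by the endpoints of their first edge. In each group, keep a maximal set of lines whose second edges form a forest. This takes $\tO(m)$ time by sorting and union--find. Any $n'$ vertices then span at most $\binom{n'}2(n'-1)$ lines.

Suppose that a matching $M$ contains a discarded line $(e,f)$. It contains no other line of that group, because their first edges are parallel to $e$. The vector $f$ lies outside $\Span(E(M)\setminus\{f\})$ and is a sum of second edges kept in the group. Hence one of those kept edges also lies outside this span, and its line can replace $(e,f)$. Repeating this step removes all discarded lines from $M$.
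\end{proof}

\begin{lemma}\label{lem:greedy}
In $\tO(m)$ time we can find a matching $M^\circ$ with $|M^\circ|\ge\nu/2$.
\end{lemma}

\begin{proof}
Build an inclusion-wise maximal matching $M^\circ$ greedily with union--find. By maximality, the span of each line of an optimal matching contains a nonzero vector of $\Span E(M^\circ)$. These $\nu$ vectors are linearly independent, so $\nu\le 2|M^\circ|$.
\end{proof}

From now on, Lemma~\ref{lem:preprocess} has been applied and $M^\circ\neq\emptyset$, since otherwise $\nu=0$. We put
\[
\rho=2|M^\circ|,\qquad\text{so that}\qquad \nu\le\rho\le2\nu .
\]

\section{Technical overview}

\subparagraph*{The existing framework.}
The algorithm of~\cite{Ter26} keeps a weight on every line and runs $\tO(1/\eps)$ rounds. Each round samples $\tO(n/\eps)$ lines by weight and augments the current matching within the sample until no augmentation remains. The final search returns a dual solution, called a cover. The round ends by doubling the weight of every input line that the cover misses.

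Two separate steps of this algorithm cost $n^2/\eps$ in total. There are up to $n/2$ augmentations, each in a sample of size $\tO(n/\eps)$. Also, finding the missed lines takes $\tO(n^2+m)$ time in each round. We remove both costs.

\subparagraph*{Increasing the accuracy in stages.}
We run the framework with accuracies $\delta=1/4,1/8,\dots$, keeping the matching and resetting the weights between stages. The stage with accuracy $\delta$ starts at most $2\delta\nu$ lines short of optimal, so it performs at most $2\delta\nu$ augmentations. A count of covers in terms of $\nu$ shows that samples of size $\tO(\nu/\delta)$ suffice. The factors of $\delta$ cancel, and the augmentations of each stage cost $\tO(\nu^2)$.

\subparagraph*{Testing a line without enumerating patterns.}
A cover consists of a subspace $A$ and up to $n$ larger subspaces $U_i$. The difficult test is whether a line $\{b,c\}$ lies in some $U_i$. The method of~\cite{Ter26} tabulates, for each $i$, the fingerprints of all vertex pairs that could lie in $U_i$. These tables can have $\Theta(n^2)$ entries.

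We recover $i$ from the line itself. Each $U_i$ contains a subspace $B_i$ of codimension at most one, and the spaces $B_i/A$ are independent. If the line lies in $U_i$, then one of $b$, $c$ and $b+c$ lies in $B_i$. We construct two linear fingerprints $\phi$ and $\psi$ whose ratio on $B_i\setminus A$ is a constant $\lambda_i$. Thus three divisions leave at most three candidates for $i$, and the same fingerprints verify each candidate. A round then needs only $\tO(m)$ time outside the augmentations.

\section{Fast exact algorithm (Proof of Theorem~\ref{thm:exact})}

We derive Theorem~\ref{thm:exact} from Theorem~\ref{thm:approx} and the following result, whose explicit statement appears in~\cite[Section~4]{Ter26}.

\begin{lemma}[Gabow--Stallmann~\cite{GS85}]\label{lem:augment}
Given a set $S\subseteq L$ and a matching $M\subseteq S$, a deterministic $\tO(|S|)$-time algorithm either finds a matching in $S$ with $|M|+1$ lines or correctly reports that none exists.
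\end{lemma}

We always apply it to the graph formed by the edges of $S$, which has at most $4|S|$ vertices. Its cost therefore has no additive term $n$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Run the algorithm of Theorem~\ref{thm:approx} with $\eps=\rho^{-1/2}$. Then apply Lemma~\ref{lem:augment} with $S=L$ until it reports that the matching is maximum. The approximation algorithm below maintains a valid matching for every outcome of its random choices. Hence the final output is always maximum.

With high probability, the first step takes $\tO(\nu^2+\sqrt\nu\,m)$ time and ends at most $\nu/\sqrt\rho\le\sqrt\nu$ lines short of optimal. The second step then makes at most $\sqrt\nu+1$ searches, each taking $\tO(m)$ time.
\end{proof}

\section{Minimum covers: definitions and structural properties}

We use covers of a restricted form that can be written down with $O(|M|)$ words.

\begin{definition}\label{def:cover}
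A \emph{short cover} on a matching $M$ is a list $\cC=(M_i,T_i,x_i)_{i=1}^k$ such that
\begin{itemize}
\item $M_1,\dots,M_k$ are nonempty sets that partition $E(M)$;
\item $T_i$ is a possibly empty subset of $M_i$;
\item $x_i\in E\cup\{0\}$.
\end{itemize}
It determines the vectors $\alpha_i=\sum_{f\in T_i}f$ and the subspaces
\[
A=\Span\{\alpha_1,\dots,\alpha_k\},\qquad B_i=A+\Span M_i,\qquad U_i=B_i+\Span\{x_i\}.
\]
Its \emph{value} is
\[
\val(\cC)=\dim A+\sum_{i=1}^k\left\lfloor\frac{\dim(U_i/A)}2\right\rfloor .
\]
It \emph{covers} a line $\{b,c\}$ if one of $b$, $c$, $b+c$ lies in $A$, or if $b,c\in U_i$ for some $i$.
\end{definition}

The next lemma is the easy direction of Lov\'asz's min--max theorem~\cite{Lov80b}.

\begin{lemma}\label{lem:duality}
A short cover $\cC$ covers at most $\val(\cC)$ lines of any matching.
\end{lemma}

\begin{proof}
Divide the covered lines of the matching into groups. A line with $b$, $c$ or $b+c$ in $A$ forms a group by itself. Assign each other line to one index $i$ with $b,c\in U_i$, and form one group for each index.

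For a group $g$, let $W_g$ be the span of its edges, and put
\[
a_g=\dim(W_g\cap A),\qquad d_g=\dim((W_g+A)/A).
\]
Then $2|g|=a_g+d_g$. If $d_g$ is odd, then $a_g\ge1$. So for either parity of $d_g$, we have $|g|\le a_g+\lfloor d_g/2\rfloor$.

The spaces $W_g$ are independent, so $\sum_g a_g\le\dim A$. A group of the first kind has $d_g\le1$, and the group of index $i$ has $d_g\le\dim(U_i/A)$. Summing over the groups proves the lemma.
\end{proof}

An unsuccessful Gabow--Stallmann search supplies a dual solution. We quote its structure from~\cite{GS86,GS85}, in the form recorded in~\cite[Section~5 and Appendix~C]{Ter26}.

\begin{lemma}[Gabow--Stallmann]\label{lem:GS}
Let $M$ be a maximum matching in $S\subseteq L$. In deterministic $\tO(|S|)$ time one can compute a partition of the edges of $S$ into unions of lines $E_0,\dots,E_h$, and sets $T'_i\subseteq E_i$, with the following properties. Put $M'_i=E_i\cap E(M)$. Let $A$ be spanned by the vectors $\sum_{f\in T'_i}f$ over those $i$ with $T'_i\subseteq M'_i$, and put $U'_i=A+\Span E_i$.
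\begin{enumerate}
\item[(a)] $\dim A+\sum_{i=0}^h\lfloor\dim(U'_i/A)/2\rfloor=|M|$.
\item[(b)] Suppose that $\dim(U'_i/A)\ge2$. If $T'_i\subseteq M'_i$, then $U'_i=A+\Span M'_i$. Otherwise, $U'_i=A+\Span(M'_i\cup\{x\})$ for every $x\in T'_i\setminus M'_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:short}
Given a maximum matching $M$ in $S\subseteq L$, we can compute in $\tO(|S|)$ time a short cover on $M$ that has value $|M|$ and covers every line of $S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:GS}. Keep the indices with $M'_i\ne\emptyset$, and set $M_i=M'_i$. If $T'_i\subseteq M'_i$, set $T_i=T'_i$ and $x_i=0$. Otherwise, set $T_i=\emptyset$ and choose $x_i\in T'_i\setminus M'_i$. The resulting short cover has the same space $A$, and $U_i\subseteq U'_i$ for each kept index.

If $\dim(U'_i/A)\ge2$, then (b) shows that $i$ is kept and that $U_i=U'_i$. Every other index contributes zero to both the sum in (a) and the value of the short cover. Hence the value is $|M|$.

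A line of $S$ lies in some $E_i$. If $\dim(U'_i/A)\ge2$, it lies in $U_i$. Otherwise, its two edges are linearly dependent modulo $A$. In both cases it is covered.
\end{proof}

The following count depends on $\rho$ rather than on $n$.

\begin{lemma}\label{lem:count}
There are at most $m^{14\rho}$ short covers, over all matchings in $L$.
\end{lemma}

\begin{proof}
A matching has at most $2\rho$ edges. List them part by part, and pad the list to $2\rho$ slots. For an edge $f\in M_i$, record its name, whether it is the first edge of its part, whether it belongs to $T_i$, and the value of $x_i$. The list determines the cover. Each slot has at most $2m\cdot2\cdot2\cdot(2m+1)+1\le m^7$ possible contents, since $m\ge2$.
\end{proof}

\section{One stage of the sampling framework}

Algorithm~\ref{alg:stage} is the warm-started procedure of~\cite{Ter26}, with an arbitrary initial matching and a sample size based on $\rho$. It uses the following test, which we prove in Section~\ref{sec:test}. Throughout, $\gamma$ is a sufficiently large constant.

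\begin{lemma}\label{lem:test}
Given a short cover, we can list the lines of $L$ that it does not cover in $\tO(m)$ time, with error probability at most $m^{-\gamma}$.
\end{lemma}

\begin{algorithm}[t]
\caption{$\textsc{Stage}(M,\delta)$}\label{alg:stage}
$s\gets\lceil 2(14\rho+\gamma)\ln(m)/\delta\rceil$, \ $R\gets\lceil4\log(m)/\delta\rceil$, and $q_\ell\gets1$ for every $\ell\in L$\;
\For{$t=1,\dots,R$}{
 $Q\gets\sum_{\ell\in L}q_\ell$\;
 Sample each line $\ell$ independently with probability $p_\ell$, the least power of two that is at least $\min\{1,sq_\ell/Q\}$\;
 Let $S$ consist of $M$ and the sampled lines\;
 Augment $M$ by Lemma~\ref{lem:augment} until it is maximum in $S$\;
 Compute a short cover $\cC$ for $S$ by Lemma~\ref{lem:short}\;
 Using Lemma~\ref{lem:test} with fresh randomness, double $q_\ell$ for every line of $L$ not covered by $\cC$\;
}
\Return $M$\;
\end{algorithm}

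\begin{lemma}\label{lem:stage}
Let $M$ be a matching, let $1/(4\rho)\le\delta\le1/2$, and let $M'$ be the output of $\textsc{Stage}(M,\delta)$. With probability $1-O(m^{2-\gamma})$, we have $|M'|\ge(1-\delta)\nu$, and the running time is
\[
\tO\left((|M'|-|M|)\,\frac\nu\delta+\frac m\delta\right).
\]
\end{lemma}

The approximation guarantee follows Assadi's analysis~\cite{Ass25}. We include the proof because both the sample size and the accounting matter for our bound.

\begin{proof}
Call a round \emph{good} if all three of the following hold:
\begin{enumerate}
\item[(i)] at most $12s$ lines are sampled;
\item[(ii)] the lines not covered by $\cC$ have total weight at most $\delta Q/2$;
\item[(iii)] the test of Lemma~\ref{lem:test} is correct.
\end{enumerate}
Condition on everything that happens before a given round. Since $\sum_\ell p_\ell\le2s$, a Chernoff bound shows that (i) fails with probability at most $2^{-12s}\le m^{-\gamma}$. Item (iii) also fails with probability at most $m^{-\gamma}$.

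For (ii), fix a short cover whose uncovered lines have total weight more than $\delta Q/2$. This cover can be returned only if none of those lines is sampled. If one of them has $p_\ell=1$, that is impossible. Otherwise, its probability is at most
\[
\prod_{\ell\text{ uncovered}}(1-p_\ell)\le\exp(-s\delta/2)\le m^{-14\rho-\gamma}.
\]
By Lemma~\ref{lem:count} and a union bound, (ii) fails with probability at most $m^{-\gamma}$. There are $R=O(m\log m)$ rounds, so all of them are good with probability $1-O(m^{2-\gamma})$. Assume this from now on.

\emph{Approximation.}
Each round multiplies the total weight by at most $1+\delta/2\le2^{3\delta/4}$. Since $\log m\le\delta R/4$, the final total weight is at most
\begin{equation}\label{eq:weight}
m\,2^{3\delta R/4}\le2^{\delta R}.
\end{equation}
Suppose that $|M'|<(1-\delta)\nu$, and fix an optimal matching $M^*$. The current matching never shrinks, so the cover of every round has value at most $|M'|$. By Lemma~\ref{lem:duality}, each cover misses more than $\delta\nu$ of the $\nu$ lines of $M^*$. Some line of $M^*$ is therefore doubled more than $\delta R$ times. This contradicts~\eqref{eq:weight}.

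\emph{Running time.}
By~\eqref{eq:weight}, all weights have $O(\log m)$ bits. There are exactly $|M'|-|M|$ successful searches. Each is run on at most $12s+\rho=\tO(\nu/\delta)$ lines.

Apart from these searches, a round draws a sample, makes one unsuccessful search, computes a cover, and tests the lines. Each of these steps takes $\tO(m)$ time, because $S\subseteq L$. Over all $R$ rounds they take $\tO(m/\delta)$ time.
\end{proof}

\section{Fast $(1-\eps)$-approximation algorithm (Proof of Theorem~\ref{thm:approx})}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that $\eps\ge1/(2\rho)$, since a $(1-1/(2\rho))$-approximate matching is already maximum. Put $J=\lceil\log(1/\eps)\rceil$, so that $J=O(\log m)$ and $2^{-J}\ge1/(4\rho)$.

Start with the matching $M^{(1)}=M^\circ$ of Lemma~\ref{lem:greedy}. For $j=2,\dots,J$, compute
\[
M^{(j)}=\textsc{Stage}(M^{(j-1)},2^{-j}),
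\]
and output $M^{(J)}$. With high probability, the conclusion of Lemma~\ref{lem:stage} holds in every stage. Then
\[
\nu-|M^{(j)}|\le2^{-j}\nu\qquad\text{for } j=1,\dots,J,
\]
where the case $j=1$ is Lemma~\ref{lem:greedy}. In particular, $|M^{(J)}|\ge(1-\eps)\nu$.

Stage $j$ increases the size of the matching by at most $\nu-|M^{(j-1)}|\le2^{1-j}\nu$. Its running time is therefore
\[
\tO\left(2^{1-j}\nu\cdot2^j\nu+2^jm\right)=\tO(\nu^2+2^jm).
\]
Summing over the $O(\log m)$ stages gives $\tO(\nu^2+m/\eps)$.
\end{proof}

\section{Fast span-membership tests (Proof of Lemma~\ref{lem:test})}\label{sec:test}

Fix a short cover $(M_i,T_i,x_i)_{i=1}^k$ on a matching $M$. Note that $k\le2m$.

\subsection{Two fingerprints}

Extend $E(M)$ to a spanning tree $F$ of the complete graph on $V$. Put $M_0=F\setminus E(M)$, $T_0=\emptyset$ and $\alpha_0=0$. Every edge of $G$ lies in $\Span F$. Each $v\in\Span F$ has a unique decomposition $v=v_0+\dots+v_k$ with $v_j\in\Span M_j$. Since $\alpha_j\in\Span M_j$, we have, for $1\le i\le k$,
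\begin{align}
v\in A&\iff v_j\in\{0,\alpha_j\}\text{ for all }j,\label{eq:A}\\
v\in B_i&\iff v_j\in\{0,\alpha_j\}\text{ for all }j\ne i.\label{eq:B}
\end{align}

Let $\K$ be a field of characteristic two with $|\K|\ge13m^{\gamma+2}$ and $\log|\K|=O(\log m)$. For example, take $\F_2[z]/(z^{2\cdot3^a}+z^{3^a}+1)$ for the least suitable $a$; this polynomial is irreducible for every $a\ge0$~\cite{vL99}. Arithmetic in $\K$ takes polylogarithmic time. Fix distinct elements $\lambda_0,\dots,\lambda_k\in\K$.

Choose $w\colon F\to\K$ uniformly at random subject to
\[
\sum_{f\in T_j}w(f)=0\qquad\text{for every }j.
\]
To sample it, choose all values independently except one in each nonempty $T_j$, and then solve for the omitted values. Define $\F_2$-linear maps $\phi,\psi\colon\Span F\to\K$ by
\[
\phi(f)=w(f),\qquad \psi(f)=\lambda_j\,w(f)\qquad(f\in M_j).
\]
The map $\phi$ is the pattern of~\cite{Ter26}. The second map lets us read off an index from a ratio, as in the standard recovery of a vector with one nonzero entry from two linear measurements. For $1\le i\le k$, put $\chi_i=\psi+\lambda_i\phi$.

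\begin{claim}\label{clm:fingerprint}
Fix $v\in\Span F$ and $1\le i\le k$. If $v\in A$, then $\phi(v)=0$, and otherwise $\phi(v)$ is uniform in $\K$. If $v\in B_i$, then $\chi_i(v)=0$, and otherwise $\chi_i(v)$ is uniform in $\K$.
\end{claim}

\begin{proof}
The random variables $\phi(v_0),\dots,\phi(v_k)$ are independent, because they depend on different parts of $F$. If $v_j\in\{0,\alpha_j\}$, then $\phi(v_j)=0$.

Otherwise, $v_j=\sum_{f\in X}f$ for a set $X\subseteq M_j$ different from both $\emptyset$ and $T_j$. The $\K$-linear form $\sum_{f\in X}w(f)$ is then not a multiple of the constraint $\sum_{f\in T_j}w(f)$. It is consequently nonzero on the space from which $w$ is drawn, so $\phi(v_j)$ is uniform.

Finally,
\[
\phi(v)=\sum_j\phi(v_j),\qquad \chi_i(v)=\sum_{j\ne i}(\lambda_j+\lambda_i)\,\phi(v_j),
\]
and $\lambda_j+\lambda_i\neq0$ for $j\neq i$. The claim follows from~\eqref{eq:A} and~\eqref{eq:B}.
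\end{proof}

\subsection{Testing a line}

Root $F$ at any vertex. For each vertex, store the values of $\phi$ and $\psi$ on the sum of the edges of its root path. The value of either map on an edge $\{y,y'\}$ is the sum of the values stored at $y$ and $y'$. Also store a dictionary mapping $\lambda_i$ to $i$ for $1\le i\le k$. This preparation takes $\tO(n)=\tO(m)$ time.

We test a line $\{b,c\}$ as follows. Put $D=\{b,c,b+c\}$.
\begin{enumerate}
\item If $\phi(v)=0$ for some $v\in D$, report that the line is covered.
\item Otherwise, look up $\psi(v)/\phi(v)$ in the dictionary for each $v\in D$. Call the indices found \emph{candidates}. There are at most three.
\item Report that the line is covered exactly when some candidate $i$ satisfies
\begin{equation}\label{eq:check}
\chi_i(b)\in\{0,\chi_i(x_i)\}\quad\text{and}\quad\chi_i(c)\in\{0,\chi_i(x_i)\}.
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
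Each line needs a constant number of field operations and dictionary lookups, so the total time is $\tO(m)$.

Consider the event that the following equivalences hold for every line $\{b,c\}$ and every $1\le i\le k$:
\begin{align*}
\phi(v)=0&\iff v\in A&&\text{for }v\in\{b,c,b+c\},\\
\chi_i(v)=0&\iff v\in B_i&&\text{for }v\in\{b,c,b+x_i,c+x_i\}.
\end{align*}
There are at most $3m+4mk\le13m^2$ equivalences. By Claim~\ref{clm:fingerprint}, each fails with probability at most $1/|\K|$. Hence the event fails with probability at most $m^{-\gamma}$. Assume that it holds.

Step~1 then accepts exactly the lines covered by the first condition of Definition~\ref{def:cover}. A vector $v$ lies in $U_i$ exactly when $v$ or $v+x_i$ lies in $B_i$. Thus~\eqref{eq:check} holds exactly when $b,c\in U_i$, and every line accepted in Step~3 is covered.

Conversely, suppose that a line reaches Step~2 and that $b,c\in U_i$. The space $U_i/B_i$ has at most two elements. So the image of $b$ in it is zero, or the image of $c$ is zero, or the two images are equal. Hence some $v\in D$ lies in $B_i$. By Claim~\ref{clm:fingerprint}, $\chi_i(v)=0$, that is, $\psi(v)=\lambda_i\phi(v)$. Since the line reached Step~2, we have $\phi(v)\ne0$. Therefore $i$ is a candidate, and Step~3 accepts the line.
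\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The term $\nu^2$ in Theorem~\ref{thm:exact} comes from finding augmentations one at a time, each by a search that reads the whole current matching. Removing it would give the Micali--Vazirani bound at every density. One way would be a search that performs many augmentations at once.

The term $\sqrt\nu\,m$ comes from reading all the lines $\tO(\sqrt\nu)$ times, first to update the weights and then to finish exactly. Reducing it to $\tO(m)$ would give an analogue of the dense matching bound of~\cite{LLZ26}. We have proved neither improvement. We also leave open whether graphic matroid parity can be solved in $m^{1+o(1)}$ time.

\end{document}
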